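# Uniqueness and non-uniqueness in the evolutionary limit with several resources

Claude

*Autonomous unpublished manuscript*

**Abstract.** Champagnat and Jabin derived a constrained Hamilton–Jacobi equation as a subsequential limit of a selection–mutation model with several resources. They worked in dimension one, under two structural hypotheses on the uptake functions. We remove both hypotheses and the restriction on the dimension. We then study uniqueness of the limit. For two resources and a scalar trait subject to a trade-off, we prove global uniqueness, through branching and jumps, so the whole family converges. For any number of resources we prove a uniqueness criterion, which gives global uniqueness for a class including concave uptake functions. Finally, we show that uniqueness and convergence of the whole family can both fail for smooth data with two resources.

## 1. Introduction

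### 1.1 The model and previous results

Let $\eta=(\eta_1,\dots,\eta_k):\mathbb R^d\to(0,\infty)^k$ and $R(x,a)=a\cdot\eta(x)-1$. We study
$$
\varepsilon\partial_tu_\varepsilon=R(x,I^\varepsilon(t))\,u_\varepsilon+\int K(z)\big[u_\varepsilon(t,x+\varepsilon z)-u_\varepsilon(t,x)\big]dz,
\qquad I_i^\varepsilon=\frac1{1+\int\eta_iu_\varepsilon\,dx}. \tag{1}
$$
Following [DJMP], set $\varphi_\varepsilon=\varepsilon\log u_\varepsilon$. The expected limit is
$$
\partial_t\varphi=R(x,I(t))+H(\nabla\varphi),\qquad \varphi\le0,\qquad H(p)=\int K(z)(e^{p\cdot z}-1)\,dz. \tag{2}
$$

Champagnat and Jabin [CJ, Theorem 1.1] take $d=1$ and uniformly semiconvex $C^2$ initial data. They also assume:

**(CJ)** For some $\bar k\le k$, each $R(\cdot,a)$ with $a\in[0,1]^k$ has at most $\bar k$ roots, and the values of $\eta$ at any $\bar k$ distinct points are linearly independent.

They prove that a subsequence of $(\varphi_\varepsilon,I^\varepsilon)$ converges strongly to a solution of (2). Moreover, $I(t)$ is determined by $\{\varphi(t,\cdot)=0\}$ and is approximately right-continuous. They describe the limit problem as formally well posed.

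Jabin [J] adapted this method to convolution-type competition. For diffusive mutations in $\mathbb R^d$, Champagnat and Henry [CH] obtained a subsequential variational limit in which the competition terms converge as Young measures. They also proved uniqueness for a model with finitely many traits.

For continuous traits, the known uniqueness theorems concern a single scalar multiplier. They cover separable growth rates [PB], concave or locally concave data [MR, GM], and general monotone growth rates with a $BV$ multiplier (Calvez and Lam [CL]). Uniqueness can fail without strict monotonicity [K]. To my knowledge, neither a uniqueness theorem nor a counterexample was known for (2) with $k\ge2$. This is the case in which evolutionary branching can occur; see the introduction of [CH].

### 1.2 Setting

We always assume (H1), and we assume (H2) whenever (1) is involved.

**(H1)** $K\in L^1(\mathbb R^d)$ is nonnegative, nonzero and compactly supported, with $\int zK=0$. Each $\eta_i$ is positive, tends to $0$ at infinity, and has a bounded Lipschitz gradient.

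**(H2)** The data $\varphi^0_\varepsilon=\varphi_\varepsilon(0,\cdot)$ are uniformly Lipschitz and converge locally uniformly to $\varphi^0$. Also $\sup_\varepsilon\int u_\varepsilon(0,x)\,dx<\infty$.

The Hamiltonian $H$ is smooth and superlinear, with $D^2H>0$, $H(0)=0$ and $\nabla H(0)=0$. Hence $L(w)=\sup_p(-p\cdot w-H(p))$ is smooth, with $D^2L>0$ and $L\ge L(0)=0$.

A *control* is a measurable map $I:[0,T)\to(0,1]^k$, where $T\le\infty$. Given a Lipschitz function $\varphi^0\le0$, put
$$
A_t^I(\gamma)=\varphi^0(\gamma(0))+\int_0^t\big[R(\gamma,I)-L(\dot\gamma)\big]ds,\qquad
\varphi_I(t,x)=\sup_{\gamma(t)=x}A^I_t(\gamma),
$$
where the supremum is over Lipschitz paths. This is the viscosity solution of the equation in (2), in the sense used in [CJ]; see Section 2. Write $Z(t)=\{\varphi_I(t,\cdot)=0\}$.

**Definition.** A control $I$ is a *solution* if $\varphi_I\le0$ and there is a measurable family of finite measures $\mu_t\ge0$ such that, for a.e. $t$,
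$$
\operatorname{supp}\mu_t\subset Z(t),\qquad I_i(t)=\frac1{1+v_i(t)},\qquad\text{where } v(t)=\int\eta\,d\mu_t .
$$

Let $\Psi(a)=\sum_i(\log a_i-a_i)$. Call $a\in(0,1]^k$ *admissible* for a closed set $Z$ if $R(\cdot,a)\le0$ on $Z$. Let $\mathcal I(Z)$ be the unique maximizer of $\Psi$ among admissible vectors.

Finally, let $D=\{\sum_i\eta_i\ge1\}$. This compact set contains $\{R(\cdot,a)\ge0\}$ for every $a\in(0,1]^k$.

### 1.3 New results

**Theorem 1 (convergence without structural hypotheses).** Let $d,k\ge1$.

1. Every sequence $\varepsilon\to0$ has a subsequence along which, for some solution $I$ on $[0,\infty)$, we have $I^\varepsilon\to I$ in $L^p_{\rm loc}$ for all $p<\infty$, $\varphi_\varepsilon\to\varphi_I$ locally uniformly, and $u_\varepsilon\,dx\,dt\rightharpoonup\mu_t(dx)\,dt$. If the $\varphi^0_\varepsilon$ are uniformly semiconvex, then also $\varphi_\varepsilon\to\varphi_I$ in $W^{1,p}_{\rm loc}$.
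2. Every solution satisfies $I(t)=\mathcal I(Z(t))$ a.e. This representative is right-continuous at every time and has at most countably many discontinuities. The function $\Psi(I(t))$ is nonincreasing.

We always use this representative. Taking $\varphi^0_\varepsilon=\varphi^0-\varepsilon|x|$ shows that a solution exists for every Lipschitz $\varphi^0\le0$. Whenever the solution is unique, the whole family $(\varphi_\varepsilon,I^\varepsilon)$ converges.

**Theorem 2 (two resources).** Let $d=1$ and $k=2$. Assume that $\theta=\eta_1/\eta_2$ is injective on $D$ and that $\theta'\ne0$ on $D$. Assume also that the initial population is viable: $\eta_1+\eta_2>1$ at some zero of $\varphi^0$. Then the solution is unique on $[0,\infty)$.

No assumption is made on concavity, on the number or degeneracy of the maxima of $\varphi$, or on the variation of $I$. For example, the theorem covers $\eta_{1,2}(x)=c\,e^{-(x\mp b)^2/2}$ with $b,c>0$. When $b>1$ and $\max(\eta_1+\eta_2)>1$, the function $R$ can have four roots, so even the subsequential result of [CJ] does not apply.

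For general $d$ and $k$, let $S(t)=\{x\in Z(t):R(x,I(t))=0\}$. Call a solution *regular at $t$* if one of the following holds.

- **(R1)** $R(\cdot,I(t))\le0$ on $\mathbb R^d$.
- **(R2)** The family $(\eta(z))_{z\in S(t)}$ is linearly independent, and each $z\in S(t)$ satisfies one of these conditions:
  - (a) $\varphi_I(t,\cdot)$ is strongly concave near $z$;
  - (b) $d=1$ and $\partial_xR(z,I(t))\neq0$.

**Theorem 3 (any number of resources).** A solution that is regular at every $t\in[0,T)$ is the only solution on $[0,T)$ with its initial datum.

**Corollary 4.** Let $d=1$. Suppose that, whenever $a\in(0,1]^k$ and $R(\cdot,a)$ takes a positive value, its roots are simple and the values of $\eta$ at them are linearly independent. Then the solution is unique on $[0,\infty)$ for every Lipschitz $\varphi^0\le0$. The hypothesis holds in each of these cases:

1. $k$ is arbitrary, the $\eta_i$ are concave on an interval containing $D$, and $\eta$ is injective on $D$;
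2. $\eta$ is smooth and (CJ) holds with $\bar k\le3$, roots being counted with multiplicity.

**Theorem 5 (non-uniqueness).** Let $d=1$, $k=2$, and let $K$ be any kernel as in (H1). There are positive Schwartz functions $\eta_1,\eta_2$, a smooth Lipschitz $\varphi^0\le0$, and $T>0$ with the following properties.

1. The function $\varphi^0$ has exactly two zeros. Both are viable, nondegenerate maxima.
2. There are two different solutions on $[0,T)$.
3. There are data satisfying (H2), with $\varphi_\varepsilon^0-\varphi^0\to0$ in $C_c^\infty$, for which neither $I^\varepsilon$ nor $\varphi_\varepsilon$ converges.

Thus the extraction in Theorem 1 cannot be removed. The example also shows that the hypothesis on $\theta$ in Theorem 2 and the linear independence in Theorem 3 cannot be dropped. It does not satisfy (CJ), and I do not decide whether (CJ) alone implies uniqueness.

## 2. Preliminaries

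We use the following classical facts from the calculus of variations and optimal control [BC, CS]. On bounded time intervals, all bounds are uniform in the control.

The function $\varphi_I$ is Lipschitz and satisfies the dynamic programming principle. Optimal paths exist and solve
$$
\dot\gamma=-\nabla H(p),\qquad \dot p=\nabla_xR(\gamma,I),\qquad |p(0)|\le\operatorname{Lip}\varphi^0. \tag{3}
$$
In particular, their momenta are bounded, and their speeds are bounded by some $V$. If the endpoint is a local maximum of $\varphi_I(t,\cdot)$, then $p(t)=0$.

Let $X(t)=\int_0^tI$. Integration by parts shows that $\psi=\varphi_I-X\cdot\eta+t$ is the value function for the continuous running cost $L(w)+\sum_iX_i(t)\nabla\eta_i(x)\cdot w$. It is therefore the unique Lipschitz viscosity solution of
$$
\partial_t\psi=H\Big(\nabla\psi+\sum_iX_i(t)\nabla\eta_i\Big),\qquad\psi(0,\cdot)=\varphi^0. \tag{4}
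$$

Since $L\ge L(0)=0$, for $s<t$ and $\gamma$ optimal for $(t,x)$ we have
$$
\varphi_I(s,x)+\int_s^tR(x,I)\ \le\ \varphi_I(t,x)\ \le\ \varphi_I(s,\gamma(s))+\int_s^tR(\gamma,I). \tag{5}
$$

**Lemma 6.** Let $t>0$ be a Lebesgue point of a control $I$. Suppose $\varphi_I(s,y)\le m(s)$ near $(t,x)$, with equality at $(t,x)$, and that $m$ is differentiable at $t$. Then $\dot m(t)=R(x,I(t))$.

*Proof.* The first inequality in (5), on $[t,t+h]$, gives $\dot m(t)\ge R(x,I(t))$. The second, on $[t-h,t]$, gives the reverse inequality. ∎

Taking $m=0$, we see that whenever $\varphi_I\le0$,
$$
R(\cdot,I(t))=0\ \text{ on }Z(t),\quad\text{and hence } Z(t)\subset D,\qquad\text{for a.e. }t. \tag{6}
$$
For a solution, it follows that the total mass is $|\mu_t|=I\cdot v=\sum_i(1-I_i)\le k$.

For $e\in(0,\infty)^k$ with $\sum_i e_i\ge1$, let $\alpha(e)\ge0$ be the unique solution of $\sum_ie_i/(1+\alpha e_i)=1$. Put $G_i(e)=1/(1+\alpha(e)e_i)$. The map $G$ is smooth by the implicit function theorem. By (6), a solution satisfies
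$$
I(t)=G\Big(\frac1{|\mu_t|}\int\eta\,d\mu_t\Big)\qquad\text{for a.e. $t$ with }\mu_t\neq0. \tag{7}
$$

In the next two lemmas, $I$ and $\tilde I$ are arbitrary controls that agree a.e. on $[0,t_0]$. Tildes mark objects associated with $\tilde I$. Set
$$
J(t)=\int_{t_0}^t(\tilde I-I),\qquad N(t)=\max_{[t_0,t]}|J|,\qquad\Theta(t)=\int_{t_0}^t|\tilde I-I|.
$$
For every path $\gamma$,
$$
\tilde A_t(\gamma)-A_t(\gamma)=\int_{t_0}^t\dot J\cdot\eta(\gamma)\,ds. \tag{8}
$$

**Lemma 7.** Let $(\gamma,p)$ and $(\xi,q)$ solve (3) on $[0,t]$ for $I$ and $\tilde I$ respectively. Then
$$
\|\gamma-\xi\|_{C^1[t_0,t]}\le C\big(|\gamma(t)-\xi(t)|+|p(t)-q(t)|+N(t)\big).
$$

*Proof.* We have
$$
\dot q-\dot p=\sum_iI_i\big(\nabla\eta_i(\xi)-\nabla\eta_i(\gamma)\big)+\sum_i\dot J_i\nabla\eta_i(\xi).
$$
Since $\nabla\eta_i(\xi(\cdot))$ is Lipschitz, integration by parts bounds the integral of the last sum over $[s,t]$ by $CN(t)$. Also $|\dot\gamma-\dot\xi|\le C|p-q|$. Apply Gronwall's lemma backwards from $t$. ∎

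**Lemma 8.** Suppose $\varphi_I(t_0,\cdot)$ is strongly concave on a closed ball $B$ and attains its maximum over $B$ at the centre. For small $t-t_0>0$, the following hold.

1. On the convex set $\mathcal P$ of paths $[t_0,t]\to B$ with speed at most $V$, the functional
$$F(\gamma)=\varphi_I(t_0,\gamma(t_0))+\int_{t_0}^t[R(\gamma,I)-L(\dot\gamma)]$$
is strictly concave. The endpoint of its maximizer $\gamma$ is the only point where $m(t)=\max_B\varphi_I(t,\cdot)$ is attained.
2. If $\xi$ is the corresponding path for $\tilde I$, then
$$
\|\gamma-\xi\|_\infty\le C\Theta(t),\qquad \tilde m(t)-m(t)=\int_{t_0}^t\dot J\cdot\eta(\gamma)\,ds+O(\Theta(t)^2).
$$

*Proof.* By continuity, maximizers of $\varphi_I(t,\cdot)$ over $B$ tend to the centre as $t\downarrow t_0$. Their optimal paths, restricted to $[t_0,t]$, therefore lie in $\mathcal P$. By dynamic programming they maximize $F$.

For any $\gamma,\xi\in\mathcal P$, put $\zeta=\gamma-\xi$. For small $t-t_0$,
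$$
F\Big(\frac{\gamma+\xi}2\Big)-\frac{F(\gamma)+F(\xi)}2\ge c|\zeta(t_0)|^2+c\int_{t_0}^t|\dot\zeta|^2-C(t-t_0)\|\zeta\|_\infty^2\ge c'\|\zeta\|_\infty^2 .
$$
This proves part 1.

For the two maximizers we get $F(\gamma)-F(\xi)\ge2c'\|\zeta\|_\infty^2$ and $\tilde F(\xi)-\tilde F(\gamma)\ge0$. Adding these gives
$$
2c'\|\zeta\|_\infty^2\le\int_{t_0}^t\dot J\cdot(\eta(\xi)-\eta(\gamma))\le C\Theta(t)\|\zeta\|_\infty .
$$
Finally, optimality gives $\int\dot J\cdot\eta(\gamma)\le\tilde m-m\le\int\dot J\cdot\eta(\xi)$, and these two bounds differ by $O(\Theta^2)$. ∎

## 3. Proof of Theorem 1

### Part 1

**Bounds.** Equation (1) is an ordinary differential equation in $L^1\cap C_b$. It has a global positive solution, and for fixed $I^\varepsilon$ it is linear and preserves order. Integration in $x$ gives
$$
\varepsilon\frac d{dt}\int u_\varepsilon=\sum_i(1-I_i^\varepsilon)-\int u_\varepsilon. \tag{9}
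$$
So the mass is uniformly bounded, and $c\le I_i^\varepsilon\le1$.

Since $R(x+y,a)\le R(x,a)+C|y|$, comparison gives
$$u_\varepsilon(t,x+y)\le e^{C(1+t)|y|/\varepsilon}u_\varepsilon(t,x).$$
Thus $\varphi_\varepsilon$ is uniformly Lipschitz in $x$ on bounded time intervals. The same holds in $t$, because
$$
\partial_t\varphi_\varepsilon=R(x,I^\varepsilon)+H_\varepsilon[\varphi_\varepsilon],\qquad H_\varepsilon[f](x)=\int K(z)\big(e^{(f(x+\varepsilon z)-f(x))/\varepsilon}-1\big)dz. \tag{10}
$$

Along a subsequence, $\varphi_\varepsilon\to\varphi$ locally uniformly and $I^\varepsilon\rightharpoonup I$ weakly-* in $L^\infty$. We may also assume that $u_\varepsilon\rightharpoonup\mu$ weakly-* in the dual of $L^1(0,T;C_0(\mathbb R^d))$ for every finite $T$. In particular, $v^\varepsilon:=\int\eta u_\varepsilon$ converges weakly-* to $v=\int\eta\,d\mu_t$.

The mass bound forces $\varphi\le0$. Since $u_\varepsilon\to0$ locally uniformly on $\{\varphi<0\}$, the measure $\mu_t$ is supported in $\{\varphi(t,\cdot)=0\}$ for a.e. $t$.

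**Identification of $\varphi$.** Let $X^\varepsilon=\int_0^tI^\varepsilon$, which converges locally uniformly to $X$. Put $\psi_\varepsilon=\varphi_\varepsilon-X^\varepsilon\cdot\eta+t$, and let $\psi$ be its limit.

Suppose $\chi$ is smooth and $\psi-\chi$ has a strict local maximum at a positive time. Maximizers of $\psi_\varepsilon-\chi$ over a fixed small neighbourhood converge to that point. Since $K$ is nonnegative and compactly supported, at these maximizers
$$\partial_t\chi\le H_\varepsilon[\chi+X^\varepsilon\cdot\eta].$$
Passing to the limit gives the subsolution inequality for (4). Minima are treated in the same way. Hence $\varphi=\varphi_I$.

**Strong convergence.** By (9), $|\mu_t|\le\sum_i(1-I_i)$ a.e. By (6), $|\mu_t|=I\cdot v$. Therefore
$$
\sum_i\big(I_i(1+v_i)-1\big)\le0\quad\text{a.e.} \tag{11}
$$
On the other hand,
$$
0\le\frac{(I_i^\varepsilon-I_i)^2}{I_i^\varepsilon}=I_i^\varepsilon-2I_i+I_i^2(1+v_i^\varepsilon)\ \rightharpoonup\ I_i\big(I_i(1+v_i)-1\big).
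$$
Each term in (11) is therefore nonnegative, and so each vanishes. Thus $I$ is a solution. The last display also gives $I^\varepsilon\to I$ in $L^2_{\rm loc}$, and hence in $L^p_{\rm loc}$ for all $p<\infty$.

**Semiconvex data.** Put $g(t,x)=\sqrt{u_\varepsilon(t,x+y)u_\varepsilon(t,x-y)}$. By the arithmetic–geometric mean inequality, $g$ is a supersolution of the linear equation (1) with $R$ replaced by $R-C|y|^2$. Comparison gives $g\ge e^{-C(1+t)|y|^2/\varepsilon}u_\varepsilon$.

So the functions $\varphi_\varepsilon(t,\cdot)$ are uniformly semiconvex. Their gradients consequently converge a.e. and in $L^p_{\rm loc}$. Then $H_\varepsilon[\varphi_\varepsilon]\to H(\nabla\varphi)$ in $L^p_{\rm loc}$, and (10) gives convergence of the time derivatives.

### Part 2

We have $D^2\Psi\le-\mathrm{Id}$ on $(0,1]^k$. Hence
$$
\Psi(a)+\tfrac12|a-\mathcal I(Z)|^2\le\Psi(\mathcal I(Z))\qquad\text{if $a$ is admissible for }Z. \tag{12}
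$$

Let $I$ be a solution. For a.e. $t$, the vector $I(t)$ is admissible for $Z(t)$ by (6), and $\nabla\Psi(I(t))=v(t)$. For any admissible $a$,
$$
\nabla\Psi(I(t))\cdot(a-I(t))=\int R(x,a)\,d\mu_t\le0.
$$
Thus $I(t)=\mathcal I(Z(t))$ a.e. The same computation shows that $\mathcal I(Z)$ is the resource vector of the metastable measure in [CJ, Proposition 1.1].

Redefine $I(t)=\mathcal I(Z(t))$ for all $t$, and put $\Lambda(t)=\Psi(I(t))$. This function is bounded, since a fixed small vector is admissible for every set.

Fix $s$. Continuity of $\varphi_I$ and compactness of $D$ give $R(\cdot,I(s))\le\omega_t$ on $Z(t)$, where $0\le\omega_t\to0$ as $t\to s$. Applying (12) to $I(s)/(1+\omega_t)$ yields
$$
\tfrac12|I(t)-I(s)|^2\le\Lambda(t)-\Lambda(s)+o(1)\qquad(t\to s). \tag{13}
$$
In particular, $\Lambda$ is lower semicontinuous.

For $t>s$, the first inequality in (5) shows that the mean of $I$ over $[s,t]$ is admissible for $Z(s)$. Put $W(t)=\int_0^t\Lambda$. Jensen's inequality gives
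$$
\frac{W(t)-W(s)}{t-s}\le\Lambda(s). \tag{14}
$$
By (14), this difference quotient has a nonpositive derivative in $s$ a.e. So it is nonincreasing in $s$, and $W$ is concave.

Now (14) gives $W'_+\le\Lambda$ everywhere. Lower semicontinuity of $\Lambda$ and the a.e. identity $\Lambda=W'$ give the reverse inequality. Thus $\Lambda=W'_+$ is nonincreasing and right-continuous. By (13), $I$ is right-continuous, and it is continuous wherever $\Lambda$ is. ∎

## 4. Two resources: proof of Theorem 2

**Conventions for Sections 4 and 5.** Let $I,\tilde I$ be two different solutions with the same datum. Let $t_0$ be the largest time such that they agree on $[0,t_0)$. Then $Z(t_0)=\tilde Z(t_0)$, so $I(t_0)=\tilde I(t_0)=:I^0$.

We work on $[t_0,t_0+h]$ and obtain a contradiction by showing that the solutions agree there. Positive constants $c,C$ do not depend on $h$. The symbol $o(1)$ denotes a quantity that tends to zero with $h$, uniformly on this interval. By right-continuity, both solutions equal $I^0+o(1)$.

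We test each solution against optimal paths of the other and integrate by parts, as Calvez and Lam [CL] do for one multiplier. This controls one component of $J$. The second component is controlled by showing that the two populations are almost ordered by $\theta$.

By viability, $(1,1)$ is not admissible for $Z(0)$. Since $\Psi(I)$ is nonincreasing, $I^0\ne(1,1)$. The masses $|\mu_t|$ and $|\tilde\mu_t|$ are therefore bounded above and away from zero. Both measures are supported in $D$, so $v_i^0:=1/I_i^0-1>0$ for $i=1,2$.

**Step 1: comparison of paths.** Fix a time $t$ at which (6) holds for both solutions. Take $x\in Z(t)$ and $y\in\tilde Z(t)$, with optimal paths $\gamma$ and $\xi$. Then
$$\tilde A_t(\gamma)\le0=A_t(\gamma),\qquad A_t(\xi)\le0=\tilde A_t(\xi).$$
Integrating (8) by parts gives
$$
J(t)\cdot\eta(x)\le E(\gamma),\qquad J(t)\cdot\eta(y)\ge E(\xi),\qquad E(\gamma):=\int_{t_0}^tJ\cdot\eta'(\gamma)\,\dot\gamma\,ds. \tag{15}
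$$
Both terminal momenta vanish. Writing $N=N(t)$ and using Lemma 7, we get
$$
|E(\gamma)|+|E(\xi)|\le ChN,\qquad|E(\gamma)-E(\xi)|\le ChN(|x-y|+N).
$$

Thus $J\cdot\eta\le ChN$ on $Z(t)$ and $J\cdot\eta\ge-ChN$ on $\tilde Z(t)$. Integrate these inequalities against $\mu_t$ and $\tilde\mu_t$. Since $v$ and $\tilde v$ both equal $v^0+o(1)$, we obtain
$$
|v^0\cdot J(t)|\le o(1)N(t). \tag{16}
$$
By continuity, this holds for every $t$.

Next divide the inequalities in (15) by $\eta_2(x)$ and $\eta_2(y)$ respectively, and subtract. This gives
$$
J_1(t)\big(\theta(x)-\theta(y)\big)\le ChN(|x-y|+N). \tag{17}
$$

**Step 2: a second coordinate.** Define
$$
Y=\frac{v_2^0}{(I_1^0)^2}J_1-\frac{v_1^0}{(I_2^0)^2}J_2,\qquad Y^*(t)=\max_{[t_0,t]}|Y|.
$$
The linear forms $Y$ and $J_1$ are both positive on $(v_2^0,-v_1^0)$, which spans the kernel of $J\mapsto v^0\cdot J$. Hence $Y$ and $v^0\cdot J$ are independent forms, and $J_1=\kappa Y+\kappa'\,v^0\cdot J$ with $\kappa>0$. By (16), for small $h$,
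$$
N\le CY^*,\qquad J_1=\kappa Y+o(1)N. \tag{18}
$$

**Step 3: ordering of the populations.** Consider a time at which $|Y(t)|=Y^*(t)>0$, and let $\omega=\operatorname{sign}Y(t)$. By (18), $\omega J_1(t)\ge cN$.

The hypothesis on $\theta$ and compactness of $D$ give $|\theta(x)-\theta(y)|\ge c|x-y|$ on $D$. Put $\Delta=\omega(\theta(y)-\theta(x))$. Then (17) gives $-\Delta\le Ch(|\Delta|+N)$. For small $h$, the negative part of $\Delta$ is thus at most $CN$. Since $\Delta=|\Delta|-2\Delta^-$,
$$
\omega\big(\theta(y)-\theta(x)\big)\ge c|x-y|-CN\qquad\text{for all }x\in Z(t),\ y\in\tilde Z(t). \tag{19}
$$

Let $\ell=\iint|x-y|\,d\mu_t(x)\,d\tilde\mu_t(y)$. Multiply (19) by $\eta_2(x)\eta_2(y)$ and integrate:
$$
\omega(\tilde v_1v_2-\tilde v_2v_1)\ge c\ell-CN. \tag{20}
$$
Since $\tilde v_i-v_i=-\dot J_i/(I_i\tilde I_i)$, we have
$$
\tilde v_1v_2-\tilde v_2v_1=-\frac{v_2}{I_1\tilde I_1}\dot J_1+\frac{v_1}{I_2\tilde I_2}\dot J_2=-\dot Y+o(1)|\dot J|. \tag{21}
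$$
The map $G$ is Lipschitz on the convex hull of $\eta(D)$, so (7) gives $|\dot J|\le C\ell$. For small $h$, the error in (21) is therefore absorbed by the term $c\ell$ in (20). At almost every time under consideration, we conclude that
$$
\omega\dot Y\le CN\le CY^*.
$$

**Step 4: conclusion.** The function $Y^*$ is Lipschitz. For a.e. $t$, either its derivative vanishes, or $|Y(t)|=Y^*(t)>0$ and its derivative equals $\omega\dot Y$. So $\frac d{dt}Y^*\le CY^*$ a.e. Since $Y^*(t_0)=0$, Gronwall's lemma gives $Y^*=0$. By (18), $J=0$ on $[t_0,t_0+h]$, a contradiction. ∎

## 5. Any number of resources

We use a theorem of Desch and Turi [DT]: the stop operator of a convex polyhedron in a Euclidean space is globally Lipschitz in $W^{1,1}$. See also [Kr] and [BrC, Theorem 2.37]. We need the following case.

**Theorem (Desch–Turi).** Let $M$ be a symmetric positive definite $n\times n$ matrix. Let $m,\tilde m:[a,b]\to(-\infty,0]^n$ be absolutely continuous, with $m(a)=\tilde m(a)$. Let $\rho,\tilde\rho\in L^1(a,b;[0,\infty)^n)$ satisfy $\rho\cdot m=\tilde\rho\cdot\tilde m=0$ a.e. Then
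$$
\|\tilde\rho-\rho\|_{L^1}\le C_M\big\|\dot{\tilde m}-\dot m+M(\tilde\rho-\rho)\big\|_{L^1}. \tag{22}
$$

Here $m$ is the output of the stop operator of the negative orthant, for the scalar product defined by $M^{-1}$ and the input $m+M\int_a^t\rho$. Rescaling time shows that $C_M$ does not depend on $[a,b]$.

### Proof of Theorem 3

Let $I$ be the regular solution, and keep the conventions of Section 4.

If (R1) holds at $t_0$, then $I^0$ is admissible for every set. By (12) and the monotonicity of $\Psi$ along solutions, both solutions equal $I^0$ after $t_0$. This is a contradiction.

So assume (R2), with $S(t_0)=\{z_1,\dots,z_n\}$. Choose disjoint closed balls $B_l$ centred at $z_l$. Take them so small that on $B_l$ either $\varphi_I(t_0,\cdot)$ is strongly concave, in case (a), or $|\partial_xR(\cdot,I^0)|\ge2c>0$, in case (b). Let
$$
m_l(t)=\max_{B_l}\varphi_I(t,\cdot),\qquad P_l(t)=\operatorname*{argmax}_{B_l}\varphi_I(t,\cdot),\qquad\rho_l(t)=\mu_t(B_l).
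$$
Define $\tilde m_l,\tilde P_l,\tilde\rho_l$ in the same way.

**Step 1: localization.** By (6), compactness and right-continuity, $Z(t)$ and $\tilde Z(t)$ lie in $\bigcup_lB_l$ for a.e. $t$, provided $h$ is small. If $n=0$, both measures vanish and we are done.

Let $t>t_0$ and $x\in P_l(t)$. Applying (5) at $z_l$ and at $x$ gives
$$
-o(1)(t-t_0)\le\varphi_I(t,z_l)\le\varphi_I(t,x)\le(t-t_0)\big(R(x,I^0)+o(1)\big).
$$
Any limit of such points as $t\downarrow t_0$ therefore lies in $Z(t_0)$ and satisfies $R(\cdot,I^0)\ge0$. Since $I^0$ is admissible for $Z(t_0)$, the limit lies in $S(t_0)\cap B_l=\{z_l\}$. The same argument applies to $\tilde I$.

Thus $U_l(t):=P_l(t)\cup\tilde P_l(t)$ lies within $o(1)$ of $z_l$. In particular, all these maximizers are interior, and their optimal paths have zero terminal momentum.

**Step 2: distance between the peaks.** Let $\delta_l(t)=\operatorname{diam}U_l(t)$ and $\Theta=\Theta(t_0+h)$. By the choice of $t_0$, we have $\Theta>0$. We claim that
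$$
\int_{t_0}^{t_0+h}\delta_l\,dt\le o(1)\,\Theta. \tag{23}
$$
In case (a), Lemma 8 gives $\delta_l\le C\Theta$, which suffices.

In case (b), after a reflection we may assume that $\partial_xR\ge c$ on $B_l$ for both controls. Put $\tau=C_0\Theta$, where the constant $C_0\ge1$ is chosen below. Since $\Theta=o(1)h$, we have $\tau<h$ for small $h$. We show that
$$
x\le y+C\tau\qquad\text{if }x\in U_l(t),\quad y\in U_l(t+\tau),\quad t_0<t\le t_0+h-\tau. \tag{24}
$$

Suppose first that $x\in P_l(t)$ and $y\in\tilde P_l(t+\tau)$, with optimal paths $\gamma$ and $\xi$. Let $g=x-\xi(t)$. Since $|y-\xi(t)|\le V\tau$, it suffices to prove $g\le C\tau$. We may assume $g>0$.

Follow $\gamma$ on $[0,t]$, and then follow $\xi+g$ on $[t,t+\tau]$. By Step 1, this second piece stays in $B_l$. Comparing the resulting path with $\xi$ gives
$$\tilde A_t(\gamma)+cg\tau\le\tilde A_t(\xi).$$
Also $A_t(\xi)\le A_t(\gamma)$, because $\xi(t)\in B_l$. The momentum of $\xi$ at time $t$ is $O(\tau)$. Hence (8) and Lemma 7 give
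$$
cg\tau\le\int_{t_0}^t\dot J\cdot\big(\eta(\xi)-\eta(\gamma)\big)\le C_1\Theta\,(g+\tau+\Theta),
$$
where $C_1$ does not depend on $C_0$. Choosing $C_0\ge2C_1/c$ yields $g\le C\tau$.

The argument is symmetric in the two solutions. If $x$ and $y$ belong to the same solution, the same comparison gives $g\le0$. This proves (24).

Let $b(t)=\min U_l(t)=z_l+o(1)$. By (24), $\delta_l(t)\le b(t+\tau)-b(t)+C\tau$ for $t\le t_0+h-\tau$. On the remaining interval, of length $\tau$, we have $\delta_l=o(1)$. Therefore
$$
\int_{t_0}^{t_0+h}\delta_l\le\int_{t_0+h-\tau}^{t_0+h}b-\int_{t_0}^{t_0+\tau}b+Ch\tau+o(1)\tau=o(1)\tau .
$$
This proves (23).

**Step 3: the masses.** If $\rho_l>0$, then $m_l=0$ and $\mu_t|_{B_l}$ is supported in $P_l(t)$. The same holds with tildes. In particular, $\rho\cdot m=\tilde\rho\cdot\tilde m=0$. Also $m(t_0)=\tilde m(t_0)=0$.

Let $\Gamma$ be the matrix with columns $\eta(z_l)$, let $Q=\operatorname{diag}((I_i^0)^2)$, and put $\delta=\sum_l\delta_l$. Choose $x_l\in P_l(t)$. Since the masses are bounded,
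$$
\tilde v-v=\sum_l(\tilde\rho_l-\rho_l)\eta(x_l)+O(\delta).
$$
As $\tilde I_i-I_i=-I_i\tilde I_i(\tilde v_i-v_i)$, it follows that
$$
\tilde I-I=-\big(Q\Gamma+o(1)\big)(\tilde\rho-\rho)+O(\delta). \tag{25}
$$

By Lemma 6, $\dot{\tilde m}_l-\dot m_l=(\tilde I-I)\cdot\eta(x_l)+O(\delta)$ a.e. With $M=\Gamma^{\mathsf T}Q\Gamma$, we obtain
$$
\big|\dot{\tilde m}-\dot m+M(\tilde\rho-\rho)\big|\le o(1)|\tilde\rho-\rho|+C\delta .
$$
The matrix $M$ is positive definite by (R2). For small $h$, (22) therefore gives $\|\tilde\rho-\rho\|_{L^1}\le C\|\delta\|_{L^1}$. Then (25) and (23) give
$$\Theta\le C\|\delta\|_{L^1}\le o(1)\Theta,$$
a contradiction. ∎

### Proof of Corollary 4

At every time, any solution satisfies either (R1) or (R2) with alternative (b). So Theorem 3 applies.

It remains to check the two cases. Suppose $R(\cdot,a)$ takes a positive value. Recall that it is negative outside $D$.

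In case 1, concavity gives exactly two roots, both simple. The values of $\eta$ there are distinct points of the hyperplane $\{e:a\cdot e=1\}$, so they are linearly independent.

In case 2, the total multiplicity of the roots is even and at most three. Hence there are exactly two simple roots, and independence follows from (CJ). ∎

## 6. Non-uniqueness: proof of Theorem 5

We construct two populations whose uptake vectors agree to first order in time, but whose selection gradients differ. Either one, if resident, can keep the other from invading.

**Step 1: the uptake functions.** Let
$$\sigma=H''(0)=\int z^2K>0,\qquad\beta=\sigma/40,\qquad\nu=(1,-1).$$
Choose positive Schwartz functions such that, for small $|y|$,
$$
\eta(y)=(1+y,\ 1),\qquad\eta(1+y)=(1+2y+4\beta y^2,\ 1-4\beta y^2).
$$
At $e=(1,1)$ we have $\alpha(e)=1$ and $G(e)=(\frac12,\frac12)$. By symmetry, $D\alpha(e)\nu=0$. Hence $DG(e)\nu=-\nu/4$.

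For small $|t|$, put $x_0(t)=t$ and $I(t)=G(\eta(t))$. Then $R(x_0(t),I(t))=0$. Near $1$, the function $R(\cdot,I(t))$ has a simple root $x_1(t)=1+y(t)$, determined by
$$
I_1(2y-t)+4\beta y^2(I_1-I_2)=0.
$$
Since $I_1-I_2=O(t)$, we have $y(t)=t/2+O(t^3)$. Therefore
$$
\eta(x_1(t))-\eta(x_0(t))=\beta t^2\nu+O(t^3). \tag{26}
$$
The selection gradients $r_j=\partial_xR(j,I(0))$ are $r_0=\frac12$ and $r_1=1$.

**Step 2: the datum and the first solution.** For $j=0,1$ and small $t$ of either sign, let $(\gamma^j_t,p^j_t)$ solve the differential equations in (3) with
$$\gamma_t^j(t)=x_j(t),\qquad p_t^j(t)=0.$$
For $s$ between $0$ and $t$,
$$
p^j_t(s)=-r_j(t-s)+O(t^2),\qquad\gamma^j_t(s)=x_j(t)-\tfrac12\sigma r_j(t-s)^2+O(t^3). \tag{27}
$$
The map $t\mapsto\gamma_t^j(0)$ is a smooth local diffeomorphism, since its derivative at $0$ is $\dot x_j(0)>0$. Define a smooth function $f_j$ near $j$ by
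$$f_j(j)=0,\qquad f_j'(\gamma^j_t(0))=p_t^j(0).$$
Then $f_j'(j)=0$ and $f_j''(j)=-r_j/\dot x_j(0)<0$.

Take small disjoint closed intervals $B_j$, centred at $j$, on which $f_j''<0$. Choose a smooth $\varphi^0$ that equals $f_j$ on $B_j$, is negative outside $\{0,1\}$, and equals $-|x|$ for large $|x|$. For small $T$, the value function of every control is negative outside $B_0\cup B_1$ on $[0,T)$. We decrease $T$ below when needed.

By construction, $\gamma_t^j$ is a critical point, with both ends free, of the concave functional in Lemma 8, with $t_0=0$ and $B=B_j$. It is therefore the maximizer. So $m_j(t)=\max_{B_j}\varphi_I(t,\cdot)$ is attained exactly at $x_j(t)$.

Lemma 6 gives $\dot m_j=R(x_j,I)=0$, so $m_0=m_1=0$. Thus $I$ is a solution, with $\mu_t=\alpha(\eta(t))\,\delta_{x_0(t)}$.

**Step 3: the second solution.** Choose $\chi_j\in C_c^\infty(\mathbb R;[0,1])$ equal to $1$ near $B_j$ and to $0$ near $B_{1-j}$. Optimal speeds are bounded, so the following holds for small $T$, uniformly in the control and in $\lambda\in[0,1]$:

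$(*)$ Replacing $\varphi^0$ by $\varphi^0-\lambda\chi_j$ lowers the value function by exactly $\lambda$ on $B_j$, leaves it unchanged on $B_{1-j}$, and increases it nowhere.

Let $\tilde I$ be a solution with datum $\varphi^0-\chi_0$, which exists by Theorem 1. Consider the value function with control $\tilde I$ and the original datum $\varphi^0$. Let $\tilde m_j(t)$ and $\tilde x_j(t)$ be its maximum and its unique maximizer over $B_j$.

We have $\tilde I(0)=\mathcal I(\{1\})=(\frac12,\frac12)$. So for small times $\tilde\mu_t$ is nonzero, and it is supported in $B_1$. By $(*)$ and (7),
$$\tilde m_1=0,\qquad\tilde I(t)=G(\eta(\tilde x_1(t))).$$
Lemma 8 gives $|\tilde x_1(t)-x_1(t)|\le C\Theta(t)$. With (26), this yields
$$\tilde I(t)-I(t)=-\tfrac\beta4t^2\nu+O\big(t^3+\Theta(t)\big).$$
By Gronwall's lemma, $\Theta(t)=O(t^3)$. Consequently
$$
\tilde I(t)-I(t)=-\tfrac\beta4t^2\nu+O(t^3). \tag{28}
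$$

Since $r_1\eta'(1)-r_0\eta'(0)=(\frac32,0)$, equations (26) and (27) give
$$
\eta(\gamma_t^0(s))-\eta(\gamma^1_t(s))=-\beta t^2\nu+\tfrac{3\sigma}4(t-s)^2(1,0)+O(t^3).
$$
Apply part 2 of Lemma 8 on both intervals and subtract. As $m_0=m_1=\tilde m_1=0$, we find
$$
\begin{aligned}
\tilde m_0(t)&=\int_0^t(\tilde I-I)\cdot\big(\eta(\gamma_t^0)-\eta(\gamma^1_t)\big)\,ds+O(t^6)\\
&=-\frac\beta4\int_0^ts^2\Big(-2\beta t^2+\frac{3\sigma}4(t-s)^2\Big)ds+O(t^6)\\
&=\beta\Big(\frac\beta6-\frac\sigma{160}\Big)t^5+O(t^6)=-\frac{\beta\sigma}{480}\,t^5+O(t^6).
\end{aligned}
$$
Thus $\tilde m_0<0$ on $(0,T)$ for small $T$. So $\tilde I$ is also a solution for the datum $\varphi^0$. It differs from $I$ by (28). The two value functions also differ, since $\tilde m_0<m_0$.

**Step 4: both solutions arise as limits.** Fix $\lambda\in(0,1]$. By $(*)$, $I$ is a solution for the datum $\varphi^0-\lambda\chi_1$, with zero set $\{x_0(t)\}$. Likewise, $\tilde I$ is a solution for the datum $\varphi^0-\lambda\chi_0$, with zero set $\{\tilde x_1(t)\}$. For small $T$, independent of $\lambda$, both points are simple roots of the corresponding growth rates.

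By Theorem 3, each is the unique solution for its datum. By Theorem 1, the solutions of (1) with these fixed data converge to them on $[0,T)$.

Choose $\varepsilon_n\downarrow0$ sufficiently fast, and set
$$
\varphi^0_{\varepsilon_n}=\begin{cases}\varphi^0-\chi_1/n,&n\text{ even},\\ \varphi^0-\chi_0/n,&n\text{ odd}.\end{cases}
$$
For all other $\varepsilon\in(0,1]$, set $\varphi_\varepsilon^0=\varphi^0$. These data satisfy (H2), and $\varphi_\varepsilon^0-\varphi^0\to0$ in $C_c^\infty$. The pair $(\varphi_{\varepsilon_n},I^{\varepsilon_n})$ tends to $(\varphi_I,I)$ along even $n$ and to $(\varphi_{\tilde I},\tilde I)$ along odd $n$. ∎
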